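\documentclass[12pt,draftclsnofoot,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Ku}{K_{\rm u}}
\newcommand{\RM}{R_{\rm MAN}}
\newcommand{\bt}{{\bm\theta}}

\begin{document}
\title{On the Optimality of the Product Design among Nonlinear Codes for Cache-aided Multiuser Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In cache-aided multiuser private information retrieval (MuPIR), $\Ku$ users with caches of size $M$ each obtain one of $K$ messages from $N$ databases, none of which may learn the demands. We ask whether the product design, which combines the Maddah-Ali--Niesen (MAN) caching scheme with a PIR code, can be beaten by nonlinear codes. We prove a converse that holds for every scheme. It shows that, for every number of users and every cache size, the product design is optimal within a factor $1+O(\Ku/K)$ whenever the messages are encoded separately or the caches are filled in at least $\Ku$ equal stages. Each stage may be an arbitrary function of all messages that have arrived so far. For a large library that is continually renewed, this determines the trade-off between cache update rate and load with no restriction on the code. Without privacy, it shows that the MAN scheme is exactly optimal for these placements for all $K\ge\Ku$. A second converse allows arbitrary placement and arbitrary answers. It proves asymptotic optimality whenever each user decodes by adding a function of the answers to a function of its cache. The case of a single placement stage together with unrestricted decoders remains open.
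\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{chor} lets a user download one of $K$ messages from $N$ databases without telling any database which one. Sun and Jafar \cite{sj} proved that the least download is $1+\frac1N+\cdots+\frac1{N^{K-1}}$ times the message size. Coded caching, due to Maddah-Ali and Niesen (MAN) \cite{man}, serves $\Ku$ users over a shared link with load $\frac{\Ku-t}{t+1}$ when each user stores a fraction $t/\Ku$ of the library. For $K\ge\Ku$ this load is optimal if the caches hold uncoded bits \cite{wtp,yma1}, while coded placement can lower it for small libraries \cite{cfl}. For general placement, the optimal load is known within a factor of about $2$, and for large libraries it is known exactly when $\Ku\le5$ \cite{yma2}. The three-user problem with linear placement is treated in \cite{mt}.

Zhang, Wan, Sun, Ji and Caire \cite{zwsjc} joined the two problems into cache-aided multiuser PIR (MuPIR). Their \emph{product design} achieves the product of the two loads above. They showed that it is within a factor of $8$ of the optimum, and optimal for large caches. Later schemes \cite{zhang21,rr,vr} reduce the load or the subpacketization for particular parameters. For large $K$ the product design is also asymptotically optimal with one user \cite{tandon} or with no caches \cite{bu}. The basic question is whether the product is the true limit in general. Converses based on uncoded subfiles or on ranks of matrices cannot address nonlinear codes.

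This paper gives two tight converses that assume no linearity. First, we bound the load of an arbitrary scheme in terms of the entropy left in the caches when part of the library is known. The bound matches the product design as $K\to\infty$, for every $\Ku$ and $M/K$, if the caches encode messages separately or are filled in at least $\Ku$ equal stages. It also gives the large-library limit for all codes when the library is continually renewed. Without privacy, it extends the exact optimality of the MAN scheme for $K\ge\Ku$ from uncoded placement to all these placements. Second, we allow completely arbitrary placement and answers, and ask only that the decoders be \emph{separable}, as all linear decoders are. The product design is then optimal as $K,\Ku\to\infty$. We do not settle the problem of \cite{zwsjc} when neither condition is imposed.

Several ingredients come from earlier work. Holding one database's query fixed across demands is standard in PIR converses \cite{sj}. Shifted demand vectors appear in earlier caching converses, for example \cite{vrj}. The triangular arrangement used here was suggested by the Koszul flattenings of \cite{lo}. The resulting inequality resembles the exact-repair bound proved for linear codes in \cite{pk} and recently for all codes in \cite{tian}. The second converse uses the copy construction of Zhang and Yeung \cite{zy} and an entropy analogue of the Harder--Narasimhan filtration \cite{hn}. The only results we use without proof are the achievable loads of \cite{man,zwsjc}.

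Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the main results. Sections~\ref{sec:p1} and~\ref{sec:p2} prove the two converses. Section~\ref{sec:disc} treats coded caching without privacy, and Section~\ref{sec:conc} concludes.

\paragraph*{Notation Convention}
We write $[n]=\{1,\dots,n\}$, $A_{\mathcal I}=(A_i:i\in\mathcal I)$ and $A_{m:n}=(A_m,\dots,A_n)$, which is empty if $m>n$. Random variables have finite alphabets. Entropies are measured in units of the message length $L$.

\section{Problem Formulation}\label{sec:model}
Each of $N\ge2$ non-colluding databases (DBs) holds the library $W=W_{1:K}$ of independent uniform $L$-bit messages. User $k\in[\Ku]$ stores a function $Z_k$ of $W$ with $H(Z_k)\le M$, where $0\le M\le K$. The DBs know these functions.

For a demand vector $\bt\in[K]^{\Ku}$, the users send a query $Q_n^{[\bt]}$ to DB $n$. The queries are jointly independent of $W$.\footnote{This is the usual assumption in PIR. The queries may depend on the placement functions. If they could depend on the cached values, they would form a free channel between the users.} DB $n$ broadcasts an answer $A_n^{[\bt]}$, which is a fixed function of its query and $W$. Decodability means that
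\begin{equation}
H\big(W_{\theta_k}\,\big|\,Q^{[\bt]}_{1:N},A^{[\bt]}_{1:N},Z_k\big)=0,\quad \forall k\in[\Ku].
\end{equation}
Privacy means that, for each $n$, the distribution of $Q_n^{[\bt]}$ does not depend on $\bt$. The load
\begin{equation}
R=\sum_{n=1}^N H\big(A_n^{[\bt]}\,\big|\,Q_n^{[\bt]}\big)
\end{equation}
is then the same for all $\bt$. It is at most the load defined in \cite{zwsjc}, so our converses hold for that definition too.

We consider three properties that a scheme may have. All functions in these definitions are arbitrary.
\begin{itemize}
\item \emph{Separately coded placement.} $Z_k$ is a function of $(Z_{k,1},\dots,Z_{k,K})$, where $Z_{k,j}$ is a function of $W_j$ and $\sum_jH(Z_{k,j})\le M$. This includes uncoded placement.
\item \emph{$b$-stage placement.} The library arrives in $b$ batches of $K/b$ messages. $Z_k$ is a function of $(Z_{k,1},\dots,Z_{k,b})$, where $Z_{k,j}$ is a function of the first $j$ batches and $H(Z_{k,j})\le M/b$. Coding across messages and across batches is allowed. The case $b=1$ is unrestricted placement.
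\item \emph{Separable decoders.} For each $\bt$ and $k$ there is a function $V_{\bt,k}$ of the queries and answers such that
\begin{equation}\label{eq:sep}
H\big(W_{\theta_k}\,\big|\,V_{\bt,k},Z_k,Q^{[\bt]}_{1:N}\big)=H\big(V_{\bt,k}\,\big|\,W_{\theta_k},Z_k,Q^{[\bt]}_{1:N}\big)=0.
\end{equation}
This holds whenever $W_{\theta_k}=f(A^{[\bt]}_{1:N})\oplus g(Z_k)$, where $f$ and $g$ may depend on $\bt$, $k$ and the queries. In particular it holds for every linear scheme.
\end{itemize}

Let $\RM(M)$ be the piecewise linear function through the points $\big(\frac{tK}{\Ku},\frac{\Ku-t}{t+1}\big)$, $t=0,\dots,\Ku$, extended by zero for $M>K$. The line through the points $t=r-1$ and $t=r$ is
\begin{equation}\label{eq:line}
\ell_r(M)=\frac{2\Ku-r+1}{r+1}-\frac{\Ku(\Ku+1)}{r(r+1)}\cdot\frac MK,\quad r\in[\Ku].
\end{equation}
By convexity, $\RM=\max\{0,\ell_1,\dots,\ell_{\Ku}\}$. The product design \cite[Thm.~2]{zwsjc} achieves
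\begin{equation}\label{eq:pd}
R_{\rm PD}(M)=\Big(1+\frac1N+\cdots+\frac1{N^{K-1}}\Big)\RM(M)\le\frac N{N-1}\RM(M).
\end{equation}
It is linear, and each user caches the same fraction of every message uncoded. It therefore has all three properties above.

\section{Main Results}\label{sec:main}
Our first result places no restriction on the scheme.

\begin{theorem}\label{thm:1}
Consider any MuPIR scheme with $K\ge\Ku$. Let $\mathcal G_1,\dots,\mathcal G_{\Ku}$ be disjoint subsets of $[K]$ of size $m\ge1$. Put $\mathcal O_k=[K]\setminus(\mathcal G_1\cup\cdots\cup\mathcal G_k)$ and
\begin{equation}\label{eq:Mt}
\widetilde M=\frac{2K}{m\Ku(\Ku+1)}\sum_{k=1}^{\Ku}H(Z_k|W_{\mathcal O_k}).
\end{equation}
Then
\begin{equation}\label{eq:thm1}
R\ge\frac{N}{N-1+1/m}\,\RM(\widetilde M).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:p1}.
\end{IEEEproof}

The normalization in \eqref{eq:Mt} is such that $\widetilde M\le M$ whenever
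\begin{equation}\label{eq:fair}
H(Z_k|W_{\mathcal O_k})\le\frac{km}{K}M,\quad\forall k\in[\Ku],
\end{equation}
that is, whenever $km$ messages account for no more than their share of cache $k$.

\begin{corollary}\label{cor:1}
Let $K\ge\Ku$. Let $R^\star$ be the infimum of the load under separately coded placement, or under $b$-stage placement for some $b\ge\Ku$. Then
\begin{equation}\label{eq:cor1}
\frac{N}{N-1+2\Ku/K}\,\RM(M)\le R^\star\le\frac N{N-1}\,\RM(M).
\end{equation}
Hence, for every fixed $N$, $\Ku$ and $M/K$, the product design is asymptotically optimal as $K\to\infty$.
\end{corollary}
\begin{IEEEproof}
The upper bound is \eqref{eq:pd}.

For separately coded placement, let $m=\lfloor K/\Ku\rfloor$ and choose the disjoint groups uniformly at random. We have $H(Z_k|W_{\mathcal O_k})\le\sum_{j\notin\mathcal O_k}H(Z_{k,j})$, and each $j$ lies outside $\mathcal O_k$ with probability $km/K$. So \eqref{eq:fair} holds in expectation, and some choice has $\widetilde M\le M$.

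For $b$-stage placement, let $\mathcal G_1$ consist of the last $\lfloor b/\Ku\rfloor$ batches, $\mathcal G_2$ of the $\lfloor b/\Ku\rfloor$ batches before them, and so on. Then $W_{\mathcal O_k}$ determines all but the last $k\lfloor b/\Ku\rfloor$ stages, which gives \eqref{eq:fair}.

In both cases $m\ge K/(2\Ku)$. Since $\RM$ is nonincreasing, Theorem~\ref{thm:1} gives the lower bound.
\end{IEEEproof}

\begin{remark}
Fewer stages give a bound that is nearly as strong. If $b$ divides $\Ku$ and $\Ku$ divides $K$, take consecutive groups of size $K/\Ku$, newest first. Then $H(Z_k|W_{\mathcal O_k})\le\lceil kb/\Ku\rceil M/b$, and summing gives
\[
\widetilde M\le\frac{\Ku(b+1)}{b(\Ku+1)}M\le\Big(1+\frac1b\Big)M
\]
for any number of users. For $b=1$ and $K=\Ku=2$, Theorem~\ref{thm:1} gives $R\ge2-2M$. The interference alignment scheme of \cite{zwsjc} attains this for $M\le\frac{N-1}{2N}$, so $\widetilde M$ cannot be replaced by $M$ in general.
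\end{remark}

Next we consider a \emph{renewed library}. Messages $W_1,W_2,\dots$ arrive one at a time. When $W_j$ arrives, user $k$ receives an update $Z_{k,j}$, which is an arbitrary function of $W_{1:j}$. Users may keep all their updates, and DBs may keep all messages. At every time $T\ge K$, any demands among the $K$ latest messages must be served privately with load at most $R$. The only constraint on the placement is the average update rate
\begin{equation}\label{eq:upd}
\limsup_{T\to\infty}\frac1T\sum_{j=1}^TH(Z_{k,j})\le\frac MK,\quad\forall k\in[\Ku].
\end{equation}

\begin{corollary}\label{cor:2}
For a renewed library with $K\ge\Ku$, the infimum $R^\star$ of the load over all schemes satisfies \eqref{eq:cor1}.
\end{corollary}
\begin{IEEEproof}
For achievability, apply the MAN placement to each arriving message and deliver with the product design.

For the converse, let $m=\lfloor K/\Ku\rfloor$. At time $T$, let $\mathcal G_1$ be the $m$ latest messages, $\mathcal G_2$ the $m$ before them, and so on. Include the expired messages in every $\mathcal O_k$. The proof of Theorem~\ref{thm:1} only uses requests for messages in the groups, so it applies unchanged. The resulting value $\widetilde M_T$ satisfies
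\[
\widetilde M_T\le\frac{2K}{m\Ku(\Ku+1)}\sum_{k=1}^{\Ku}\ \sum_{j=T-km+1}^{T}H(Z_{k,j}).
\]
Each term $H(Z_{k,j})$ appears for at most $km$ values of $T$. Averaging over $T$ and using \eqref{eq:upd} gives $\inf_T\widetilde M_T\le M$. The claim follows because $\RM$ is continuous and nonincreasing.
\end{IEEEproof}

Our second converse allows the whole library to be encoded at once in any way.

\begin{theorem}\label{thm:2}
Let $M\ge2$ and $\gamma=K/M$. Let $J$ be a positive integer with $K\ge J^2$ and $\Ku\ge J^{2J}$. Every MuPIR scheme with separable decoders satisfies
\begin{equation}\label{eq:thm2}
R\ge\frac{N}{N-1+2/M}\Big(\gamma-1-\frac{8\gamma^3}{J}\Big).
\end{equation}
Consequently, as $K,\Ku\to\infty$ in any manner with $M/K=\mu\in(0,1]$ fixed, the optimal load of such schemes tends to
\begin{equation}\label{eq:limit}
\frac N{N-1}\cdot\frac{1-\mu}{\mu}.
\end{equation}
\end{theorem}
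\begin{IEEEproof}
Inequality \eqref{eq:thm2} is proved in Section~\ref{sec:p2}. In the limit, $J$ may be taken arbitrarily large. The product design attains \eqref{eq:limit}, because $\RM(\mu K)\to(1-\mu)/\mu$ as $\Ku\to\infty$.
\end{IEEEproof}

\paragraph*{Numerical Evaluations}
Take $\Ku=6$, $N=2$, $M=K/4$ and $K\to\infty$. The product design has load $23/6$. The caching converses in \cite[Thms.~2 and~4]{yma2}, which hold for all placements, give $R\ge5/3$. In the settings of Corollaries~\ref{cor:1} and~\ref{cor:2} the optimal load is $23/6$.

\section{Proof of Theorem \ref{thm:1}: Sliding Demands}\label{sec:p1}
We first use privacy to make one answer common to all demands. We then prove an entropy inequality for a triangular array of demands and apply it to the remaining answers.

\subsection{Fixing One Answer}
\begin{lemma}\label{lem:fix}
For every MuPIR scheme of load $R$ there are a number $a\in[R/N,R]$ and random variables $Q$, $A$ and $(X_\bt)_{\bt\in[K]^{\Ku}}$ with the following properties.
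\begin{enumerate}
\item $Q$ is independent of $W$, and $A$ and all $X_\bt$ are functions of $(Q,W)$.
\item $H(A|Q)\le a$, and $H(X_\bt|Q)\le R-a$ for all $\bt$.
\item For each $\bt$, $Q$ contains a query tuple distributed as $Q^{[\bt]}_{1:N}$, and $(A,X_\bt)$ are the answers to it. In particular, $W_{\theta_k}$ is a function of $(Q,A,X_\bt,Z_k)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Choose $n$ so that $a=H(A_n^{[\bt]}|Q_n^{[\bt]})$ is largest. Draw one query for DB $n$ from its distribution, which by privacy is the same for all $\bt$. For each $\bt$, draw the other $N-1$ queries from their conditional distribution given this one. Make all draws independently of $W$, and let $Q$ collect them. Let $A$ be the answer of DB $n$, and let $X_\bt$ consist of the other answers for demand $\bt$. The three properties follow from this construction and the subadditivity of entropy.
\end{IEEEproof}

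\subsection{The Sliding-Demand Inequality}
In the next lemma, $X_i$ is a broadcast from which user $k\ge i$ decodes $B_{k+1-i}$. The demands thus slide by one user from each broadcast to the next.

\begin{lemma}\label{lem:slide}
Let $B_{1:u}$, $X_{1:u}$, $Z_{1:u}$ and $C$ be random variables such that
\begin{enumerate}
\item each $X_i$ is a function of $(B_{1:u},C)$;
\item $B_{k+1-i}$ is a function of $(X_i,Z_k,C)$ for $1\le i\le k\le u$.
\end{enumerate}
Then for every $r\in[u]$,
\begin{equation}\label{eq:slide}
\sum_{i=1}^r\Big[H(B_{1:u+1-i}|B_{u+2-i:u},C)-H(X_{1:i}|C)\Big]\le\sum_{k=1}^uI(Z_k;B_{1:k}|B_{k+1:u},C).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Define
\[
F_{i,l}=(X_{1:i},B_{l+1:u},C),\qquad y_{i,l}=H(B_l|F_{i,l}),\qquad s_k(i,l)=I(Z_k;B_{1:l}|F_{i,l}).
\]
We sum the nonnegative numbers $y_{i,l}$ over the triangle $i,l\ge1$, $i+l\le u+1$ in two ways.

\emph{1) Anti-diagonals:} Fix $k$, let $i\in[k]$, and put $l=k+1-i$. Then
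\begin{align*}
s_k(i-1,l)&\overset{\rm(a)}{=}I(Z_k;B_{1:l},X_i|F_{i-1,l})\\
&\ge I(Z_k;B_{1:l}|F_{i,l})\\
&=I(Z_k;B_l|F_{i,l})+I(Z_k;B_{1:l-1}|F_{i,l-1})\\
&\overset{\rm(b)}{=}y_{i,l}+s_k(i,l-1).
\end{align*}
Here (a) holds because $(B_{1:l},F_{i-1,l})$ determines $X_i$, and (b) because $(Z_k,F_{i,l})$ determines $B_l$. Chaining these inequalities for $i=1,\dots,k$ gives
\begin{equation}\label{eq:diag}
\sum_{i=1}^ky_{i,k+1-i}\le s_k(0,k)=I(Z_k;B_{1:k}|B_{k+1:u},C).
\end{equation}
So the sum over the triangle is at most the right side of \eqref{eq:slide}.

\emph{2) Rows:} For fixed $i$, the chain rule gives
\begin{align}
\sum_{l=1}^{u+1-i}y_{i,l}&=H(B_{1:u+1-i}|X_{1:i},B_{u+2-i:u},C)\nonumber\\
&\ge H(B_{1:u+1-i}|B_{u+2-i:u},C)-H(X_{1:i}|C).\label{eq:row}
\end{align}
Summing \eqref{eq:row} over $i\le r$ and discarding the other rows proves \eqref{eq:slide}.
\end{IEEEproof}

\begin{example}
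Take $K=\Ku=3$ without privacy, let $B_l=W_l$, and suppose that every user stores a function of entropy $\mu$ of each message. Let $X_1$ serve the demands $(1,2,3)$ and $X_2$ the demands $(1,1,2)$. The three users give
\[
y_{1,1}\le\mu,\qquad y_{1,2}+y_{2,1}\le2\mu,\qquad y_{1,3}+y_{2,2}\le3\mu.
\]
The first two rows give
\[
y_{1,1}+y_{1,2}+y_{1,3}\ge3-R,\qquad y_{2,1}+y_{2,2}\ge2-2R.
\]
Hence $3R+6\mu\ge5$, which is the line through the MAN points $(\mu,R)=(\frac13,1)$ and $(\frac23,\frac13)$. \hfill$\lozenge$
\end{example}

\subsection{Completion of the Proof}
Take the variables of Lemma~\ref{lem:fix}. Set $u=\Ku$, $B_l=W_{\mathcal G_l}$ and $C=(Q,A,W_{\mathcal O_u})$. For $i\in[u]$ and $s\in[m]$, choose a demand vector $\bt(i,s)$ in which each user $k\ge i$ requests the $s$-th message of $\mathcal G_{k+1-i}$. The other users request any message of $\mathcal G_1$. Let $X_i=(X_{\bt(i,s)}:s\in[m])$.

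Both hypotheses of Lemma~\ref{lem:slide} hold, the first because $(B_{1:u},C)$ contains $Q$ and the whole library. Moreover,
\begin{align*}
H(B_{1:u+1-i}|B_{u+2-i:u},C)&\ge(u+1-i)m-a,\\
H(X_{1:i}|C)&\le im(R-a),\\
I(Z_k;B_{1:k}|B_{k+1:u},C)&\le H(Z_k|W_{\mathcal O_k}).
\end{align*}
The first line uses the independence of the messages and $Q$, together with $H(A|Q)\le a$. Substituting into \eqref{eq:slide} gives
\[
m\,\frac{r(2u+1-r)}2-ra-m\,\frac{r(r+1)}2(R-a)\le m\,\frac{u(u+1)}2\cdot\frac{\widetilde M}K.
\]
Dividing by $mr(r+1)/2$, we obtain $\ell_r(\widetilde M)\le R-a+\frac{2a}{m(r+1)}$ for every $r\in[u]$. Since $a\le R$, it follows that
\begin{equation}\label{eq:pre1}
\RM(\widetilde M)\le R-\Big(1-\frac1m\Big)a.
\end{equation}
Inserting $a\ge R/N$ proves \eqref{eq:thm1}.

\section{Proof of Theorem \ref{thm:2}: Separable Decoders}\label{sec:p2}
We reveal the library in layers. The first layers are those that tell the most about the answers per revealed bit. We then show that a layer which contributes little to the load must occupy much of the cache.

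If $R>2\gamma$, then \eqref{eq:thm2} is immediate, so assume $R\le2\gamma$. Take the variables of Lemma~\ref{lem:fix}. Let $\bt$ be uniform on $[K]^{\Ku}$ and independent of $(W,Q)$. Write $X=X_\bt$ and $U_0=(Q,A)$. Put
\[
S=J^2,\qquad\lambda_j=\frac{2\gamma(J+1-j)}J,\quad j\in[J+1].
\]
We say that $U$ is \emph{generated from} $Y$ if it is the output of a channel with input $Y$ and fresh randomness. Define
\[
\Gamma_j(U|Y)=I(X;U|Y,\bt)-\frac{\lambda_j}K\,I(W;U|Y,\bt).
\]
The chain rule gives $\Gamma_j(U,U'|Y)=\Gamma_j(U|Y)+\Gamma_j(U'|Y,U)$.

\subsection{Construction of the Layers}
\begin{lemma}\label{lem:layers}
There are a user $k$ and random variables $U_1,\dots,U_J$ such that, for every $j\in[J]$:
\begin{enumerate}
\item $U_j$ contains $U_{j-1}$ and is generated from $(W,U_{j-1},\theta_{1:k-1})$;
\item $\Gamma_j(U_j|U_{j-1})\ge0$;
\item $\Gamma_j(U'|U_j)\le4\gamma/S$ for every $U'$ generated from $(W,U_j,\theta_{1:k})$.
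\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Along with $U_j$ we construct nested intervals $[c_j,d_j]$ with integer endpoints and length $S^{J-j}$. We start from $[c_0,d_0]=[0,S^J]\subseteq[0,\Ku]$.

Suppose that $U_{j-1}$ and $[c_{j-1},d_{j-1}]$ are given. For each integer $c$ in this interval, let $\Phi(c)$ be the supremum of $\Gamma_j(U|U_{j-1})$ over all $U$ generated from $(W,U_{j-1},\theta_{1:c})$. The function $\Phi$ is nondecreasing, and
\[
0\le\Phi(c)\le H(X|U_0,\bt)\le2\gamma.
\]
Divide the interval into $S$ equal parts. One of them, which we call $[c_j,d_j]$, has $\Phi(d_j)-\Phi(c_j)\le2\gamma/S$. Choose $U$ generated from $(W,U_{j-1},\theta_{1:c_j})$ with
\[
\Gamma_j(U|U_{j-1})\ge\max\{0,\ \Phi(c_j)-2\gamma/S\},
\]
and set $U_j=(U_{j-1},U)$.

If $U'$ is generated from $(W,U_j,\theta_{1:d_j})$, then $(U,U')$ is admissible in the definition of $\Phi(d_j)$. Therefore
\[
\Gamma_j(U'|U_j)\le\Phi(d_j)-\Gamma_j(U|U_{j-1})\le4\gamma/S.
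\]
Finally, let $k=d_J$. Then $c_j\le k-1$ and $d_j\ge k$ for all $j$, which gives the three properties.
\end{IEEEproof}

Fix this user $k$, and set $V=V_{\bt,k}$ and $U_{J+1}=(U_J,W)$. By the first property, $\theta_{k:\Ku}$ is independent of $(U_{J+1},\theta_{1:k-1})$. For $0\le j\le J+1$ define
\[
h_j=\frac1KH(W|U_j,\bt),\qquad z_j=\frac1KH(Z_k|U_j,\bt),\qquad v_j=H(V|U_j,\bt).
\]
These sequences are nonincreasing and vanish at $j=J+1$. Also $1-a/K\le h_0\le1$ and $z_1\le1/\gamma$. Let $\Delta_j=h_j-h_{j+1}\ge0$.

\subsection{Three Inequalities}
\emph{1) Load:} By the chain rule, the second property of Lemma~\ref{lem:layers} and $\lambda_{J+1}=0$,
\begin{equation}\label{eq:load}
R-a\ge\sum_{j=1}^JI(X;U_j|U_{j-1},\bt)\ge\sum_{j=0}^J\lambda_{j+1}\Delta_j.
\end{equation}

\emph{2) Decodability:} The first condition in \eqref{eq:sep} and the independence of $\theta_k$ give
\begin{align}
v_j&\ge H(W_{\theta_k}|Z_k,U_j,\bt)=\frac1K\sum_{i=1}^KH(W_i|Z_k,U_j,\theta_{1:k-1})\nonumber\\
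&\ge\frac1KH(W|Z_k,U_j,\theta_{1:k-1})=h_j-z_j.\label{eq:dec}
\end{align}

\emph{3) Copying a layer:} Fix $j\in[J]$ and let $Y=(Z_k,W_{\theta_k})$. Generate $U'$ from $(Y,U_j,\theta_{1:k})$, using the conditional distribution of $U_{j+1}$ given these variables. The demands $\theta_{k+1:\Ku}$ are independent of all variables just named. Hence
\[
(Y,U_j,\bt,U')\quad\text{and}\quad(Y,U_j,\bt,U_{j+1})
\]
have the same distribution.

By the second condition in \eqref{eq:sep}, $V$ is a function of $(Y,U_0,\bt)$. By definition it is also a function of $(X,U_0,\bt)$. The third property of Lemma~\ref{lem:layers} applies to $U'$, so
\[
v_j-v_{j+1}=I(V;U'|U_j,\bt)\le I(X;U'|U_j,\bt)\le\frac{\lambda_j}KI(W;U'|U_j,\bt)+\frac{4\gamma}S.
\]
Given $(U_j,\bt)$, the variable $U'$ depends on $W$ only through $Y$. Thus
\[
I(W;U'|U_j,\bt)=I(Y;U_{j+1}|U_j,\bt)\le K(z_j-z_{j+1})+1.
\]
Since $\lambda_j\le2\gamma$ and $K\ge S=J^2$, we conclude that
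\begin{equation}\label{eq:copy}
v_j-v_{j+1}\le\lambda_j(z_j-z_{j+1})+\frac{6\gamma}{J^2}.
\end{equation}

\subsection{Completion of the Proof}
Let $g_j=v_j+z_j$, so that $g_j\ge h_j$ by \eqref{eq:dec}. Let $w_0=0$ and $w_j=1/(1+\lambda_j)$ for $j\in[J]$. These weights increase with $j$ and are at most $1$. By \eqref{eq:copy},
\[
w_j(g_j-g_{j+1})\le z_j-z_{j+1}+\frac{6\gamma}{J^2}.
\]
Summation by parts, with $g_{J+1}=h_{J+1}=0$, now gives
\begin{align}
\sum_{j=1}^Jw_j\Delta_j&=\sum_{j=1}^J(w_j-w_{j-1})h_j\le\sum_{j=1}^J(w_j-w_{j-1})g_j\nonumber\\
&=\sum_{j=1}^Jw_j(g_j-g_{j+1})\le\frac1\gamma+\frac{6\gamma}J.\label{eq:mem}
\end{align}
Adding $\gamma^2$ times \eqref{eq:mem} to \eqref{eq:load}, we get
\[
R-a+\gamma+\frac{6\gamma^3}J\ge2\gamma\Delta_0+\sum_{j=1}^J\Big(\lambda_j-\frac{2\gamma}J+\frac{\gamma^2}{1+\lambda_j}\Big)\Delta_j.
\]
Because $(1+\lambda)+\gamma^2/(1+\lambda)\ge2\gamma$, every $\Delta_j$ has coefficient at least $2\gamma-1-2\gamma/J$. The $\Delta_j$ sum to $h_0\in[1-a/K,1]$. So the right side is at least $2\gamma-1-2\gamma/J-2\gamma a/K$. Using $\gamma\ge1$ and $\gamma/K=1/M$, we obtain
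\begin{equation}\label{eq:pre2}
R-\Big(1-\frac2M\Big)a\ge\gamma-1-\frac{8\gamma^3}J.
\end{equation}
Since $M\ge2$ and $a\ge R/N$, this proves \eqref{eq:thm2}.

\section{Discussion: Coded Caching without Privacy}\label{sec:disc}
The same arguments apply to the shared-link problem of \cite{man}. There a single server broadcasts a function $X_\bt$ of $W$, user $k$ decodes $W_{\theta_k}$ from $(X_\bt,Z_k)$, and the load is $R=\max_\bt H(X_\bt)$. In this setting the first converse is exact for finite libraries.

\begin{theorem}\label{thm:3}
Consider coded caching without privacy.
\begin{enumerate}
\item For all $K\ge\Ku$ and all $M$, the optimal load is exactly $\RM(M)$ under separately coded placement, under $b$-stage placement with $b\ge\Ku$, and over all schemes for a renewed library.
\item Let $K\ge\Ku$. If the placement is arbitrary and each $X_\bt$ is a function of the requested messages only, then
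\[
R\ge\RM\Big(\frac{K}{K-\Ku+1}M\Big).
\]
\item With separable decoders, the optimal load tends to $(1-\mu)/\mu$ as $K,\Ku\to\infty$ with $M/K=\mu\in(0,1]$ fixed.
\end{enumerate}
\end{theorem}

\subsection{Achievability}
The MAN scheme \cite{man} has load $\RM(M)$ and meets all the conditions in the theorem.

\subsection{Converse}
The derivations of \eqref{eq:pre1} and \eqref{eq:pre2} do not use $a\ge R/N$. They therefore hold here with $Q$ and $A$ constant and $a=0$. Part 1 follows from \eqref{eq:pre1}, with the groups chosen as in Corollaries~\ref{cor:1} and~\ref{cor:2}. Part 3 follows from \eqref{eq:pre2}.

For Part 2, put $u=\Ku$ and fix $j\in\{0,\dots,K-u\}$. Let $B_l=W_{j+u+1-l}$ and $C=W_{1:j}$. Let $X_i$ be the broadcast when each user $k\ge i$ requests $B_{k+1-i}$ and the other users request $B_1$. By assumption $X_i$ is a function of $B_{1:u}$, so Lemma~\ref{lem:slide} applies. With the chain rule it gives
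\[
\frac{r(2u+1-r)}2-\frac{r(r+1)}2R\le\sum_{k=1}^u\ \sum_{n=j+u+1-k}^{j+u}I(Z_k;W_n|W_{1:n-1}).
\]
For fixed $k$, each $n$ occurs for at most $k$ values of $j$, and $\sum_nI(Z_k;W_n|W_{1:n-1})\le M$. Averaging over $j$ therefore bounds the right side by $\frac{u(u+1)}2\cdot\frac M{K-u+1}$. This says that $R\ge\ell_r\big(\frac{KM}{K-u+1}\big)$ for every $r\in[u]$, which proves Part 2.

\section{Conclusions and Future Directions}\label{sec:conc}
We proved that, for large libraries, nonlinear codes do not improve on the product design when the caches encode messages separately, are filled in at least $\Ku$ equal stages, or are maintained for a renewed library. In these settings the optimal load is the MAN load multiplied by $N/(N-1)$, for every number of users. With many users, the same holds for arbitrary placement and separable decoders.

The large-library problem with a single placement stage and unrestricted decoders is still open, with or without privacy. Consider a family of schemes that beats the product design by a constant factor as $\Ku\to\infty$ and $K/\Ku\to\infty$, with $M/K\in(0,1)$ fixed.\begin{itemize}
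\item By Theorem~\ref{thm:1}, its caches must violate \eqref{eq:fair} for every choice of large groups, so they must mix messages across the whole library.
\item By Theorem~\ref{thm:2}, it cannot have separable decoders, so in particular it is nonlinear.
\end{itemize}
We do not know whether such a family exists. The exact MuPIR trade-off for finite $K$ also remains open.

\begin{thebibliography}{99}
\bibitem{chor} B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' in \emph{Proc. IEEE FOCS}, 1995.
\bibitem{sj} H.~Sun and S.~A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.
\bibitem{man} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{wtp} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``An index coding approach to caching with uncoded cache placement,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.
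\bibitem{yma1} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.
\bibitem{cfl} Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching: Improved bounds for users with small buffers,'' \emph{IET Commun.}, vol.~10, no.~17, 2016.
\bibitem{yma2} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.
\bibitem{mt} Y.~Ma and D.~Tuninetti, ``Coded caching with linear coded placement: Exact tradeoff for the three user case,'' in \emph{Proc. Allerton Conf.}, 2023.
\bibitem{zwsjc} X.~Zhang, K.~Wan, H.~Sun, M.~Ji, and G.~Caire, ``On the fundamental limits of cache-aided multiuser private information retrieval,'' arXiv:2010.06492, 2020.
\bibitem{zhang21} X.~Zhang, K.~Wan, H.~Sun, M.~Ji, and G.~Caire, ``A new design of cache-aided multiuser private information retrieval with uncoded prefetching,'' arXiv:2102.01643, 2021.
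\bibitem{rr} C.~Rajput and B.~S. Rajan, ``On cache-aided multi-user private information retrieval with small caches,'' arXiv:2212.12888.
\bibitem{vr} K.~Vaidya and B.~S. Rajan, ``Cache-aided multi-user private information retrieval using PDAs,'' arXiv:2212.12979.
\bibitem{tandon} R.~Tandon, ``The capacity of cache aided private information retrieval,'' in \emph{Proc. Allerton Conf.}, 2017.
\bibitem{bu} K.~Banawan and S.~Ulukus, ``Multi-message private information retrieval: Capacity results and near-optimal schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~10, 2018.
\bibitem{vrj} K.~P. Vijith Kumar, B.~K. Rai, and T.~Jacob, ``The exact rate memory tradeoff for small caches with coded placement,'' arXiv:2102.04797, 2021.
\bibitem{lo} J.~M. Landsberg and G.~Ottaviani, ``New lower bounds for the border rank of matrix multiplication,'' \emph{Theory of Computing}, vol.~11, 2015.
\bibitem{pk} N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983, 2015.
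\bibitem{tian} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.
\bibitem{zy} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, 1998.
\bibitem{hn} G.~Harder and M.~S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol.~212, 1975.
\end{thebibliography}
\end{document}
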